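\documentclass[12pt]{article}

\usepackage{amsthm, amsmath, amssymb, enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\Var}{\operatorname{Var}}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=2pt}

\title{Interface tightness and competitive exclusion\\ for the finite-range multitype contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the multitype contact process on $\Z$ in which each of the two types has its own symmetric finite-range dispersal kernel, birth rate and death rate. Type~1 starts on the left half-line and type~2 on the right half-line. We prove that, except for at most one value of the birth rate of type~1, the interface is tight if and only if one type drives the other away. When a type does so, the size of the interface has stretched exponential tails, the process seen from the interface converges to equilibrium, and the interface position has a non-zero speed and satisfies a functional central limit theorem. For a common kernel and a common death rate, we obtain tightness for every range and all supercritical birth rates. This was previously known only for nearest-neighbour interaction or for equal birth rates. The proofs rest on monotone comparisons with restarted processes, and on an interpolation argument showing that a tight interface responds at least linearly to a change of the birth rate.
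\end{abstract}

\section{Introduction}

\paragraph{} The contact process of Harris \cite{Harris} is the basic lattice model of a population whose members die at a constant rate and place offspring on nearby empty sites. In the multitype contact process of Neuhauser \cite{Neuhauser}, two such populations compete for the same sites. In one dimension, the most direct way to observe the competition is to give one half-line to each type and to follow the region where they meet. One then asks whether this interface stays of bounded size, and how it moves.

Answers are known in two situations. If the types have identical parameters, the problem can be studied through ancestral lines \cite{Valesin,MV}. If offspring are sent only to nearest neighbours, the types cannot pass each other, and Alvarenga and Valesin \cite{AV} recently used this to prove tightness and a central limit theorem for unequal birth rates. In general, individuals jump over one another and create a mixed zone that could keep growing. This paper treats the general case.

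\subsection{Definition of the model and main results}

\subsection*{Classical contact process}

\paragraph{} By a \emph{kernel} we mean a symmetric, finitely supported probability distribution $p$ on $\Z\setminus\{0\}$ with $p(1)>0$. In the contact process with kernel $p$, birth rate $\lambda$ and death rate $\delta>0$, an individual at $x$ dies at rate $\delta$ and gives birth onto each empty site $y$ at rate $\lambda p(y-x)$. There is $\lambda_c(p)\in(0,\infty)$ such that a finite population can survive if and only if $\lambda/\delta>\lambda_c(p)$.

\subsection*{Multitype contact process}

\paragraph{} The process $(\xi_t)_{t\ge0}$ takes values in $\{0,1,2\}^\Z$, where $0$ denotes an empty site. For $i\in\{1,2\}$, the state of a site $x$ changes as follows:
\[
i\to0\ \text{ at rate }\delta_i,\qquad 0\to i\ \text{ at rate }\lambda_i\sum_y p_i(x-y)\mathbf 1\{\xi(y)=i\}.
\]
We always assume that each type is supercritical on its own, that is, $\lambda_i/\delta_i>\lambda_c(p_i)$. Unless stated otherwise, $\xi_0$ is the \emph{Heaviside configuration}, equal to $1$ on $(-\infty,0]$ and to $2$ on $[1,\infty)$.

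\begin{definition}[Interface and winning type]
Let
\[
r_t:=\sup\{x:\xi_t(x)=1\},\qquad \ell_t:=\inf\{x:\xi_t(x)=2\},\qquad i_t:=(r_t+\ell_t)/2.
\]
The interface is \emph{tight} if the family $(r_t-\ell_t)_{t\ge0}$ is tight. Type~1 \emph{wins} if $\P(\ell_t\to+\infty)>0$, and type~2 \emph{wins} if $\P(r_t\to-\infty)>0$.
\end{definition}

Winning is a qualitative condition on one end of the interface. Our first theorem shows that it determines the behaviour of the whole interface.

\begin{theorem}[Tightness, equilibrium and invariance principle]\label{thm_main}
Assume that one of the types wins, or that both kernels are nearest-neighbour.
\begin{enumerate}
\item There are $c,C>0$ such that $\P(|r_t-\ell_t|>n)\le C\exp(-n^c)$ for all $n$ and $t$.
\item The configuration $(\xi_t(\ell_t+x))_{x\in\Z}$ converges in distribution as $t\to\infty$.
\item There are $v\in\mathbb R$ and $\sigma>0$ such that $i_t/t\to v$ almost surely and
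\[
\Big(\frac{i_{ut}-vut}{\sigma\sqrt t}\Big)_{u\ge0}\xrightarrow[t\to\infty]{\mathrm{(dist)}}\text{standard Brownian motion}
\]
in the Skorokhod topology. We have $v>0$ if type~1 wins, $v<0$ if type~2 wins, and $v=0$ otherwise.
\end{enumerate}
\end{theorem}

The second theorem gives the converse.

\begin{theorem}[Phase diagram]\label{thm_phase}
Fix $p_1,p_2,\delta_1,\delta_2,\lambda_2$, and let $\lambda_1$ vary in $(\lambda_*,\infty)$, where $\lambda_*:=\delta_1\lambda_c(p_1)$. There are $\lambda_*\le\lambda_-\le\lambda_+<\infty$ with the following properties.
\begin{enumerate}
\item Type~2 wins if and only if $\lambda_1<\lambda_-$, and type~1 wins if and only if $\lambda_1>\lambda_+$.
\item If $\lambda_-<\lambda_+$ and $\lambda_1\in[\lambda_-,\lambda_+]$, then the interface is not tight. More precisely,
\[
\lim_{T\to\infty}\frac1T\sum_{t=0}^{T-1}\P(r_t-\ell_t\le n)=0\quad\text{for every }n.
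\]
\item Outside $[\lambda_-,\lambda_+]$, the speed $v$ is continuous and strictly increasing in $\lambda_1$.
\end{enumerate}
In particular, unless $\lambda_1=\lambda_-=\lambda_+$, the interface is tight if and only if one type wins.
\end{theorem}

The next result shows that a winning type excludes its competitor in the usual ecological sense.

\begin{theorem}[Competitive exclusion]\label{thm_excl}
Assume that type~1 wins, and let $\xi_0$ be any configuration containing a $1$. Then type~1 survives with positive probability, and $\P(\text{type 1 survives},\ \xi_t(x)=2)\to0$ for every $x$. No stationary distribution gives positive mass to configurations containing both types.
\end{theorem}

In the two most studied families of models, the interface problem is settled with no exceptional value.

\begin{corollary}\label{cor_models}
\begin{enumerate}
\item If $p_1=p_2$ and $\delta_1=\delta_2$, then $\lambda_-=\lambda_+=\lambda_2$, and the interface is tight for all supercritical $\lambda_1,\lambda_2$. For $\lambda_1\ne\lambda_2$ the conclusions of Theorem~\ref{thm_main} hold and $v$ has the sign of $\lambda_1-\lambda_2$. Moreover, $|v|\ge c|\lambda_1-\lambda_2|$ for $\lambda_1$ near $\lambda_2$.
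\item If both kernels are nearest-neighbour, then $\lambda_-=\lambda_+$ whatever the death rates, and the interface is always tight.
\end{enumerate}
\end{corollary}

\begin{remark}
For general kernels we do not decide tightness at the single point $\lambda_1=\lambda_-=\lambda_+$. We also do not determine for which kernels and death rates $\lambda_-<\lambda_+$, or whether a stationary distribution with both types must then exist.
\end{remark}

\subsection{Interfaces and related work}

\paragraph{} Interface tightness was first proved for the voter model, by Cox and Durrett \cite{CD}. For the multitype contact process with identical types and finite range, tightness is due to Valesin \cite{Valesin}. The invariance principle in that case, for kernels uniform on an interval, is due to Mountford and Valesin \cite{MV}. The grass--bushes--trees process, in which one type does not feel the other, is treated in \cite{AMPV,AMV}.

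The work closest to ours is \cite{AV}, which covers nearest-neighbour kernels with equal death rates. It builds renewal times, in the spirit of Kuczek \cite{Kuczek}, out of leftmost and rightmost infection paths. This construction needs paths that cannot cross without meeting. Theorem~\ref{thm_main} contains the results of \cite{AV} on the multitype contact process, with a different proof.

For a common kernel and a common death rate, Neuhauser \cite{Neuhauser} showed that the type with the larger birth rate takes over. Mountford, Barrios Pantoja and Valesin \cite{MPV} showed that it clears a linearly growing ball. These results leave open the possibility of a growing mixed zone ahead of the cleared region. For unequal death rates their ancestral lines are not available; a sufficient condition for one type to dominate is given in \cite{Stover}.

Some of our tools have well-known antecedents. Edge speeds, and their strict monotonicity for the classical contact process, go back to Durrett \cite{Durrett80}. His argument uses additivity, which fails here. We replace it by a local modification, in the manner of Aizenman and Grimmett \cite{AG}. Comparison with a restarted Heaviside process appears, for identical types, in the interface regeneration of \cite{MV}. Monotonicity is used to obtain speeds in non-uniformly mixing environments in \cite{BHT}.

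\subsection{Overview}

\paragraph{} Section~\ref{sec_prelim} collects what we need about the classical contact process. Section~\ref{sec_additive} states an invariance principle for processes whose increments are almost independent in the sense of stochastic order. Its proof is left to Section~\ref{sec_proofadditive}.

Sections~\ref{sec_ext}--\ref{sec_win} contain the main arguments. In Section~\ref{sec_ext} we enlarge the interface so that the process can be restarted at its ends, and we obtain two edge speeds. In Section~\ref{sec_clean} we show that an interface which is often narrow can have speed zero for only one value of $\lambda_1$, and we deduce the phase diagram. In Section~\ref{sec_win} we show that a winning type contracts the interface at every scale, and we complete the proofs of the theorems.

\section{Preliminaries on the contact process}\label{sec_prelim}

\paragraph{} We write $c,C$ for positive constants that may change from line to line, and we omit integer parts where this is harmless. Events indexed by a large parameter $n$ hold \emph{with overwhelming probability} (w.o.p.) in $n$ if their complements have probability at most $C\exp(-n^c)$. The constants may depend on the parameters of the model and on exponents fixed in advance. They are uniform over the initial configurations allowed by the statement. Polynomially many such events hold simultaneously w.o.p.

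The graphical construction consists of independent Poisson processes of \emph{marks}. For each type $i$ there are death marks at $x$, with rate $\delta_i$, and arrows from $y$ to $x$, with rate $\lambda_ip_i(x-y)$. We say that these marks \emph{act on} $x$. A death mark of type $i$ empties $x$ if $x$ has type $i$. An arrow of type $i$ gives type $i$ to $x$ if $x$ is empty and $y$ has type $i$. Processes with different initial configurations use the same marks unless we say otherwise, and $\F_t$ is generated by the marks up to time $t$.

Order the states by $2\prec0\prec1$, and configurations site by site. Every mark preserves this order. Additional arrows of type~1 can only increase the process. Both $r$ and $\ell$ are increasing functions of the configuration. The \emph{full process of type $i$ started at time $s$} is the process that is identically $i$ at time $s$. From time $s$ on, every process lies between the two full processes.

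An \emph{arrow path} moves forward in time, may jump along arrows of either type, and ignores death marks. Comparison with a branching random walk gives $V\ge1$ such that, for $k\ge Vt$,
\[
\P\big(\text{some arrow path during $[0,t]$ starts or ends at $x$ and leaves }[x-k,x+k]\big)\le Ce^{-ck}.
\]
Individuals travel along arrow paths. So do disagreements between two processes, and violations of the order between them. We refer to these facts as \emph{finite speed}.

Let $\zeta^A_t$ denote a supercritical one-type contact process started from $A\subset\Z$.

\begin{proposition}[Supercritical estimates]\label{prop_cp}
There are $\beta\in(0,1)$ and $c,C>0$, which can be chosen locally uniformly in the birth rate, such that
\begin{align}
\P(\zeta^A\text{ dies out})&\le Ce^{-c|A|},\label{eq_die}\\
\P\big(\zeta^{\{0\}}\text{ survives},\ \zeta^{\{0\}}_t(x)\ne\zeta^\Z_t(x)\big)&\le Ce^{-ct}\quad\text{for }|x|\le\beta t.\label{eq_couple}
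\end{align}
\end{proposition}

These are standard consequences of the block construction of Bezuidenhout and Grimmett \cite{BG}; see \cite{BGray} for general finite-range systems. For \eqref{eq_die} see \cite[Theorem~I.2.30]{Liggett}. The bound \eqref{eq_couple} is the estimate behind the shape theorem for the coupled region \cite{Durrett91}. We recall the reason for it, following \cite[Section~2.1]{MPV}, where it is stated for $|x|\le\sqrt t$. Cut $[-\beta t,\beta t]$ into boxes of a fixed large size, with $\beta$ small. Up to an exponentially small probability, a surviving process from $(0,0)$ meets three quarters of the boxes at time $t/2-1$, and a surviving dual process from $(x,t)$ does so at time $t/2$. Each box met by both gives an independent chance of a connection. Local uniformity holds because the block events are increasing in the birth rate. We fix one $\beta$ that works for both types.

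A set is \emph{$m$-dense} in an interval $J$ if it meets every subinterval of $J$ with at least $m$ sites. We identify a one-type configuration with its set of occupied sites.

\begin{lemma}[Density and healing]\label{lem_heal}
Fix $\epsilon,q>0$.
\begin{enumerate}
\item For any $s\ge0$ and any interval $J$ of length at most $n^q$, the set $\zeta^\Z_s$ is $n^\epsilon$-dense in $J$ w.o.p.\ in $n$.
\item If $A$ has at least $t^\epsilon$ points within distance $\beta t$ of $x$, then $\zeta^A_t(x)=\zeta^\Z_t(x)$ w.o.p.\ in $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By self-duality and \eqref{eq_die}, $\P(\zeta_s^\Z\cap I=\varnothing)\le Ce^{-c|I|}$, which gives (a). For (b), by \eqref{eq_die} one of the points survives w.o.p. Now apply \eqref{eq_couple} to each of the at most $2\beta t+1$ points.
\end{proof}

\section{A lemma for almost additive processes}\label{sec_additive}

\paragraph{} We will not construct renewal times. Monotonicity will instead place each increment of the interface position between two slightly shifted copies of a fresh increment. The following lemma says that this is enough.

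\begin{lemma}\label{lem_additive}
Let $(L_t)_{t\in\mathbb N_0}$ be a real process with finite fourth moments, adapted to a filtration $(\F_t)$, and let $\theta=1/100$. Assume that for all $t\ge1$ and $s\le t^3$ there is an $\F_{s+t}$-measurable variable $Y$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\|L_{s+t}-L_s-Y\|_4\le C$;
\item the law of $Y$ given $\F_s$ lies stochastically between the laws of $L_t-Ct^\theta$ and $L_t+Ct^\theta$.
\end{enumerate}
Then $\E L_t/t\to v$ and $\Var(L_t)/t\to\sigma^2$ along powers of two, for some $v\in\mathbb R$ and $\sigma\ge0$. Moreover, if $S=S(n)$ is the power of two in $[n^{0.4},2n^{0.4})$, then $\big(n^{-1/2}(L_{S\lfloor un/S\rfloor}-vun)\big)_{u\ge0}$ converges in distribution to $\sigma$ times standard Brownian motion as $n\to\infty$.
\end{lemma}

\section{The extended interface}\label{sec_ext}

\paragraph{} The pair $(r_t,\ell_t)$ does not detect large empty regions next to the interface, so it is not suitable for restarting the process. In Section~\ref{ss_triples} we define a larger interval outside which each type behaves as if it had always been alone. Section~\ref{ss_speeds} shows that its ends have speeds. Section~\ref{ss_freq} compares it with the true interface.

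\subsection{Triples and restarts}\label{ss_triples}

\begin{definition}[Triples and extended interface]
A \emph{triple} is $(\xi,\eta^1,\eta^2)$ with $\eta^i\in\{0,i\}^\Z$ and $\eta^2\preceq\xi\preceq\eta^1$, such that
\[
L:=\inf\{x:\xi(x)\ne\eta^1(x)\}\quad\text{and}\quad R:=\sup\{x:\xi(x)\ne\eta^2(x)\}
\]
are finite. It is \emph{$n$-dense at $x$} if $\eta^1$ and $\eta^2$ are $n$-dense in $[x-n^{10},x+n^{10}]$. The \emph{Heaviside triple at $x$} has $\xi=1$ on $(-\infty,x]$, $\xi=2$ on $(x,\infty)$, and $\eta^i\equiv i$.
\end{definition}

The three coordinates evolve with the same marks, which defines $L_t$ and $R_t$. By default we start from the Heaviside triple at $0$. We write $L^x_t$ for the value of $L_t$ obtained from the Heaviside triple at $x$. It is non-decreasing in $x$ and has the law of $x+L^0_t$.

Reflecting space about $1/2$ and exchanging the types gives a model of the same kind. So every statement about $L$ and $\ell$ has a \emph{mirror image} about $R$ and $r$.

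We always have $L\le\ell$ and $r\le R$. If $\eta^1$ is $m$-dense in $[L-m,L]$ and $\eta^2$ is $m$-dense in $[R,R+m]$, then
\begin{equation}\label{eq_order}
L-m\le r\le R,\qquad L\le\ell\le R+m.
\end{equation}
By finite speed, for any initial triple and $k\ge Vt$,
\begin{equation}\label{eq_drop}
\P\Big(\inf_{s\le t}L_s<L_0-k\Big)+\P\Big(\inf_{s\le t}\ell_s<\ell_0-k\Big)\le Ce^{-ck}.
\end{equation}
Combining this and its mirror image with the bound in the proof of Lemma~\ref{lem_heal}(a), we get for the Heaviside triple
\begin{equation}\label{eq_tails}
\P\big(|L_t|+|R_t|+|\ell_t|+|r_t|>k\big)\le Ce^{-ck}\quad\text{for }k\ge C(t+1).
\end{equation}
These bounds and the Cauchy--Schwarz inequality let us take expectations in the w.o.p.\ inequalities below, at the cost of a bounded error.

\begin{lemma}[Restart]\label{lem_restart}
Fix $\epsilon\in(0,1/5]$ and let $m=t^\epsilon$. If $\eta^1_0$ is $m$-dense in $[L_0-t^2,L_0+t^2]$, then $L_t\ge L_t^{L_0-m^3}$ w.o.p.\ in $t$. If in addition $\eta^2_0$ is $m$-dense in that interval and $R_0\le L_0+m$, then $L_t\le L_t^{L_0+m^3}$ w.o.p.\ in $t$.
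\end{lemma}

\begin{proof}
Translate so that $L_0=0$, and let primes refer to the Heaviside triple at $-m^3$. All assertions hold w.o.p. We claim that, at time $\tau=m^2$,
\[
\eta^1_\tau=\eta'^1_\tau\quad\text{and}\quad\xi_\tau\succeq\xi'_\tau\qquad\text{on }[-t^2/2,t^2/2].
\]
The equality is Lemma~\ref{lem_heal}(b). To the left of $-m^3/2$, \eqref{eq_drop} gives $\xi_\tau=\eta^1_\tau=\eta'^1_\tau\succeq\xi'_\tau$. From $-m^3/2$ on, its mirror image gives $\xi'_\tau=\eta'^2_\tau\preceq\xi_\tau$. This proves the claim.

By finite speed, both relations hold on $[-t^2/4,t^2/4]$ at time $t$. Also $L_t\ge-t^2/4$ and $|L'_t|\le t^2/4$. On $[-t^2/4,L'_t)$ we therefore have $\eta^1_t\succeq\xi_t\succeq\xi'_t=\eta'^1_t=\eta^1_t$. Hence $L_t\ge L'_t$.

For the second statement, let primes refer to the Heaviside triple at $m^3$. At time $\tau$, in the same interval as before, $\xi_\tau=\eta^2_\tau=\eta'^2_\tau$ to the right of $m^3/2$, and $\xi'_\tau=\eta'^1_\tau$ elsewhere. So $\xi_t\preceq\xi'_t$ on $[-t^2/4,t^2/4]$. At the site $L'_t$ we get $\xi_t\preceq\xi'_t\prec\eta'^1_t=\eta^1_t$, and hence $L_t\le L'_t$.
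\end{proof}

\begin{lemma}[Free advance]\label{lem_free}
If $\eta^1_0$ is $t^{1/5}$-dense in $[L_0-t^2,L_0]$ and $\ell_0\ge L_0+t^2$, then $L_t\ge L_0+\beta t/2$ w.o.p.\ in $t$.
\end{lemma}

\begin{proof}
By \eqref{eq_drop} it suffices to consider $y\in[L_0-Vt,L_0+\beta t/2]$. By finite speed, $\xi_t(y)$ is the state of the one-type process started from the $1$'s of $\xi_0$. These include the points of $\eta^1_0$ in $[y-\beta t,y-\beta t/2)$. By Lemma~\ref{lem_heal}(b), $\xi_t(y)$ agrees with the full process of type~1, and therefore with $\eta^1_t(y)$.
\end{proof}

\subsection{Edge speeds}\label{ss_speeds}

\begin{proposition}\label{prop_speeds}
There are constants $b\le a$ such that $L_t/t\to b$ and $R_t/t\to a$ in $L^1$. For each $\epsilon>0$, w.o.p.\ in $t$,
\[
L_t\ge(b-\epsilon)t\quad\text{and}\quad R_t\le(a+\epsilon)t.
\]
As functions of $\lambda_1$, $b$ is lower semicontinuous and $a$ is upper semicontinuous.
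\end{proposition}

\begin{proof}
Let $g(t):=\E L_t$. Take $T$ large, $t\in[T^2,T^4]$ and $k=\lfloor t/T\rfloor$. Apply Lemma~\ref{lem_restart}, with exponent $1/10$ and duration $T$, at the times $0,T,\dots,(k-1)T$. Its hypothesis holds w.o.p.\ at all these times, by Lemma~\ref{lem_heal}(a) and \eqref{eq_tails}. Using \eqref{eq_drop} on $[kT,t]$, we find that w.o.p.\ in $T$
\begin{equation}\label{eq_chain}
L_t\ge\sum_{j=1}^k(X_j-T^{0.3})-CT,
\end{equation}
where the $X_j$ are independent copies of $L_T$. Taking expectations gives
\begin{equation}\label{eq_super}
g(t)/t\ge g(T)/T-CT^{-1/2}.
\end{equation}
Applying this successively with $T,T^2,T^4,\dots$ extends it to all $t\ge T^2$, with a larger $C$. Hence $b:=\lim g(t)/t$ exists, and it is the supremum over large $T$ of the right-hand side of \eqref{eq_super}. The constant $C$ is locally uniform in $\lambda_1$, and $g(T)$ is continuous in $\lambda_1$ by finite speed and \eqref{eq_tails}. So $b$ is lower semicontinuous.

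The w.o.p.\ bound follows from \eqref{eq_chain} with $T=t^{1/4}$ and Hoeffding's inequality, after truncating the $X_j$ at $\pm CT$. Together with $g(t)/t\to b$, it gives convergence in $L^1$. The statements on $R$ are mirror images, and $b\le a$ follows from \eqref{eq_order}.
\end{proof}

\subsection{The configuration seen from the edges}\label{ss_freq}

\paragraph{} The edges are correlated with $\eta^1$ and $\eta^2$, so they might tend to sit near large gaps. We show that they do so only rarely. For events $E_t$, define the \emph{frequency}
\[
\fr(E_t):=\limsup_{T\to\infty}\frac1T\sum_{t=0}^{T-1}\P(E_t).
\]

\begin{lemma}\label{lem_env}
For all integers $n\ge2$ and $T\ge1$,
\[
q_n:=\frac1T\sum_{t=0}^{T-1}\P(\text{the triple at time $t$ is not $n$-dense at }L_t)\le Cn^{-2}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq_drop} and \eqref{eq_tails},
\[
\sum_{t<T}\E|L_{t+1}-L_t|=\E(L_T-L_0)+2\sum_{t<T}\E(L_{t+1}-L_t)^-\le CT.
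\]
Consequently $\sum_{n^3\le t<T}\P(|L_t-L_{t-n^3}|>n^{18})\le CTn^{-15}$.

For $t<n^3$, the triple is $n$-dense at $L_t$ w.o.p.\ in $n$, by Lemma~\ref{lem_heal}(a) and \eqref{eq_tails}. Now let $t\ge n^3$, and suppose that at time $s=t-n^3$ the triple is $n^2$-dense at $L_s$. By Lemma~\ref{lem_heal}, w.o.p.\ given $\F_s$, each $\eta^i_t$ agrees on $[L_s-n^{19},L_s+n^{19}]$ with the full process started at time $s$, and is $n$-dense there. If also $|L_t-L_s|\le n^{18}$, the triple at time $t$ is $n$-dense at $L_t$. Thus $q_n\le q_{n^2}+Cn^{-15}$. Since $q_n\to0$ as $n\to\infty$ for fixed $T$, iteration gives the result.
\end{proof}

\begin{lemma}\label{lem_lag}
If $b\le0$, then $\fr(\ell_t-L_t>K)\to0$ as $K\to\infty$, and $\ell_t/t\to b$ in $L^1$.
\end{lemma}

\begin{proof}
Let $S=n^5$. Let $D_t$ be the event that the triple at time $t$ is $n$-dense at $L_t$, and let $G_t:=D_t\cap\{\ell_t-L_t\ge S^2\}$. Consider $\E[L_{t+S}-L_t\mid\F_t]/S$. It is always at least $-C$, by \eqref{eq_drop}. On $D_t$ it is at least $(g(S)-n^3-C)/S=b-o(1)$ as $n\to\infty$, by Lemma~\ref{lem_restart}. On $G_t$ it is at least $\beta/3\ge b+\beta/3$ for large $n$, by Lemma~\ref{lem_free}. Therefore
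\[
\frac{g(t+S)-g(t)}S\ge b-o(1)+\frac\beta3\,\P(G_t)-C\,\P(D_t^c).
\]
The average of the left-hand side over $t<T$ tends to $b$ as $T\to\infty$. With Lemma~\ref{lem_env}, this shows that $\fr(G_t)\to0$ as $n\to\infty$, and the first statement follows.

Since $\ell_t\ge L_t$, the second statement reduces to $\limsup\E\ell_T/T\le b$. Given $\epsilon\in(0,1)$, choose $K$ with $\fr(\ell_t-L_t>K)<\epsilon^2/2$. For large $T$ there is then an integer $t\in[T,(1+\epsilon)T]$ with $\P(\ell_t-L_t>K)\le\epsilon$. By \eqref{eq_drop} and \eqref{eq_tails},
\[
\E\ell_T\le\E\ell_t+C\epsilon T\le g(t)+K+C\sqrt\epsilon\,T.\qedhere
\]
\end{proof}

\section{Clean configurations and the phase diagram}\label{sec_clean}

\paragraph{} Section~\ref{ss_cleandef} introduces two classes of configurations and states two lemmas about them, which are proved in Section~\ref{ss_cleanproof}. In Section~\ref{ss_response} we use them to measure the effect of $\lambda_1$ on the interface and to characterise winning. Section~\ref{ss_phase} proves parts (a) and (b) of Theorem~\ref{thm_phase}.

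\subsection{Regular and clean configurations}\label{ss_cleandef}

\begin{definition}[Regular and clean configurations]
Let $K,N\ge2$. A configuration is \emph{$K$-regular at $0$} if $\ell\ge-K$, $r\le K$ and, for every integer $n\ge K$, its $1$'s are $n$-dense in $[-n^{10},-K-1]$ and its $2$'s are $n$-dense in $[K+1,n^{10}]$.

It is \emph{$N$-clean at $0$} if it agrees with the Heaviside configuration on $[-N,N]$, has $r=0$ and $\ell=1$ and, for every $k\ge N$, its $1$'s are $\sqrt k$-dense in $[-k,0]$ and its $2$'s are $\sqrt k$-dense in $[1,k]$.

The same notions at a site $x$ are defined by translation.
\end{definition}

A time $t$ is \emph{$K$-regular} if $R_t-L_t\le K$ and the triple is $n$-dense at $L_t$ for all $n\ge K$. In that case $\xi_t$ is $K$-regular at $L_t$. By Lemma~\ref{lem_env}, the density requirement fails with frequency at most $C/K$.

In the next lemma the birth rate of type~1 may depend on time, within a fixed compact subset of $(\lambda_*,\infty)$.

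\begin{lemma}[Cleaning]\label{lem_clean}
For every $K$ and every sufficiently large $N$, there is $c>0$ such that the following holds whenever $\xi_0$ is $K$-regular at $0$.
\begin{enumerate}
\item For each $x\in\{0,1\}$, $\xi_3$ is $N$-clean at $x$ with probability at least $c$.
\item Let $h\in(0,1]$. Let $\xi'$ start from $\xi_0$ and use the marks of $\xi$, together with additional arrows of type~1 at rates $hp_1(\cdot)$ during $(1,2]$. With probability at least $ch$, $\xi_3$ is $N$-clean at $0$ and $\xi'_3$ is $N$-clean at $1$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Coupling]\label{lem_coupling}
For every $\epsilon>0$ the following holds for large $N$, locally uniformly in $\lambda_1$. Let $\xi_0$ and $\xi'_0$ be $N$-clean at $0$.
\begin{enumerate}
\item With probability at least $1-\epsilon$, for all $t$ we have $\ell_t=\ell'_t$ and $\xi_t=\xi'_t$ on $[\ell_t-N/2,\ell_t+N/2]$.
\item For all $t$, $|\E\ell_t-\E\ell'_t|\le\epsilon$ and $|\E r_t-\E r'_t|\le\epsilon$.
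\end{enumerate}
\end{lemma}

\subsubsection*{Heuristics of clean configurations}

\paragraph{} The Heaviside configuration is clean, so Lemma~\ref{lem_coupling} says that any clean configuration is as good as a fresh start, however far ahead we look. Lemma~\ref{lem_clean} says that, at a regular time, one extra birth can move this fresh start by one site. The gain is never lost. If regular times have positive frequency, the gains add up linearly in time.

\subsection{Proof of properties of clean configurations}\label{ss_cleanproof}

\paragraph{} Let $M$ be the larger of the ranges of $p_1$ and $p_2$. A \emph{sweep} of type $i$ of an interval is a sequence of nearest-neighbour arrows of type $i$ that crosses the interval from left to right, at increasing times, and then crosses it back.

\begin{proof}[Proof of Lemma~\ref{lem_clean}]
Let $N>2K+M$ and $W=[-N-1,N+1]$. We prescribe all the marks acting on $W$ during $[0,3]$. In $(0,1]$ they are, in this order, a death mark of each type at each site of $[-K,K]$, a sweep of type~1 of $[-N-1,0]$, and a sweep of type~2 of $[2,N+1]$. Initially there is a $1$ in $[-2K,-K-1]$ and a $2$ in $[K+1,2K]$. So at time $1$ the process equals $1$ on $[-N-1,0]$, $0$ at site $1$, and $2$ on $[2,N+1]$.

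For (a), we ask for exactly one further mark. It is an arrow of type~2 from site $2$ to site $1$ if $x=0$, and an arrow of type~1 from site $0$ to site $1$ if $x=1$. For (b), we ask for exactly two further marks: an additional arrow from site $0$ to site $1$ during $(1,2]$, and an arrow of type~2 from site $2$ to site $1$ during $(2,3]$. These prescriptions have probability at least $c$ in (a) and at least $ch$ in (b). They produce the required states in $W$. No $2$ gets to the left of $W$ and no $1$ gets to its right.

It remains to check the density conditions for intervals that do not meet $W$. Let $k\ge N$, and take such an interval with at least $\sqrt k$ sites in $[-k-1,k+1]$. Regularity with $n=\lceil(k+1)^{1/10}\rceil$ shows that, for large $N$, it initially holds at least $k^{1/3}$ individuals of the appropriate type. The probability that all of them meet a death mark by time $3$ is at most $\exp(-ck^{1/3})$. The sum of these bounds over intervals and over $k\ge N$ is less than $1/2$ for large $N$. These death marks are independent of the prescribed ones.
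\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_coupling}]
Let $k_j=2^jN$, $t_0=0$ and $t_{j+1}=t_j+k_j/(400V)$, so that $Vt_{j+1}\le k_j/200$. For a single process started from an $N$-clean configuration, the following hold w.o.p.\ in $k_j$.
\begin{enumerate}[label=(\roman*)]
\item No arrow path during $[0,t_{j+1}]$ that meets $[-5k_j,5k_j]$ moves by more than $k_j/100$.
\item $|\ell_t|\le k_j/20$ and $|r_t|\le k_j/20$ for all $t\le t_{j+1}$.
\item At time $t_{j+1}$ the process agrees on $[-3k_j,-k_j/5]$ with the full process of type~1 started at time $t_j$, and on $[k_j/5,3k_j]$ with the full process of type~2 started at time $t_j$.
\end{enumerate}
Indeed, (i) is finite speed, and it gives the lower bound on $\ell_t$ and the upper bound on $r_t$. By \eqref{eq_die}, one of the initial $1$'s in $[-k_j/25,-k_j/30]$ survives in the one-type process. By (i) its descendants meet no $2$ up to time $t_{j+1}$, so $r_t\ge-k_j/20$. The upper bound on $\ell_t$ is the mirror image. For (iii), on $[-3k_j,-k_j/5]$ the process agrees, by (i), with the one-type process started from its $1$'s. By Lemma~\ref{lem_heal}, this agrees with the full process started at time $0$, which agrees with the full process started at time $t_j$.

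We now couple the two processes with a random shift. Let $D_0=0$, and define
\[
O_j:=\{\xi_{t_j}(x)\succeq\xi'_{t_j}(x+D_j)\text{ for all }|x|\le k_j\},\qquad
D_{j+1}:=\begin{cases}D_j&\text{on }O_j,\\ k_j/2&\text{otherwise.}\end{cases}
\]
During $(t_j,t_{j+1}]$, let the shifted process $\xi'(\cdot+D_{j+1})$ use the marks of $\xi$. The shift is determined at time $t_j$, so each process has the correct law. Note that $O_0$ holds and that $D_j\le D_{j+1}\le k_j/2$. Let $G_j$ be the event that (i)--(iii) hold for both processes, each in its own coordinates.

On $G_j\cap O_j$, by (i), the order holds on $[-0.9k_j,0.9k_j]$ throughout $[t_j,t_{j+1}]$. By (ii), it follows that
\begin{equation}\label{eq_shift}
\ell'_t\le\ell_t+D_{j+1}\quad\text{and}\quad r'_t\le r_t+D_{j+1}\qquad\text{for }t\in[t_j,t_{j+1}].
\end{equation}
Next, $G_j$ implies $O_{j+1}$. The required inequality holds for $x\in[-2k_j,-k_j/5]$ by (iii) for $\xi$, and for $x\in[k_j/5-D_{j+1},2k_j]$ by (iii) for $\xi'$. If $O_j$ fails, these two intervals cover $[-2k_j,2k_j]$. If $O_j$ holds, the remaining sites lie in $[-0.9k_j,0.9k_j]$.

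Let $Z:=\sum_jk_j\mathbf 1_{G_j^c}$, so that $\E Z\to0$ as $N\to\infty$. We claim that $\ell'_t-\ell_t\le Z$ and $r'_t-r_t\le Z$ for all $t$. If no $G_j$ fails, all shifts vanish and this is \eqref{eq_shift}. Otherwise let $J$ be the last index for which $G_J$ fails. For $t\le t_{J+2}$ the claim follows from (ii) in $G_{J+1}$. For $j\ge J+2$ the event $O_j$ holds, so all shifts are at most $k_{J+1}/2=k_J$, and \eqref{eq_shift} applies to later times. Taking expectations, and then exchanging the roles of the two processes, proves (b).

For (a), use the same marks with no shift. On $\bigcap_jG_j$ the induction above applies in both directions. It gives $\xi_t=\xi'_t$ on $[-0.9k_j,0.9k_j]$ for $t\in[t_j,t_{j+1}]$, and we conclude with (ii).
\end{proof}

\subsection{Response to the birth rate and the criterion for winning}\label{ss_response}

\paragraph{} We write $\E_\lambda$ for expectation when $\lambda_1=\lambda$. In the next proposition nothing is assumed about the interface at the perturbed value $\lambda'$. This is possible because the interpolation runs the unperturbed dynamics first.

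\begin{proposition}\label{prop_response}
Suppose that, for $\lambda_1=\lambda$ and some $K$, the $K$-regular times have positive frequency. Then there is $c>0$ such that, for all $\lambda'\ne\lambda$ close to $\lambda$ and $F\in\{\ell,r\}$,
\[
\limsup_{T\to\infty}\frac{\E_{\lambda'}F_T-\E_\lambda F_T}{(\lambda'-\lambda)T}\ge c.
\]
\end{proposition}

\begin{proof}
Fix an integer $T$, and let $h=|\lambda'-\lambda|$. Let $\varphi(s)$ be the expectation of $F_T$ when the birth rate of type~1 is $\lambda$ up to time $s$ and $\lambda'$ afterwards. Then $\varphi(0)=\E_{\lambda'}F_T$ and $\varphi(T)=\E_\lambda F_T$. By monotonicity, $(\varphi(s)-\varphi(s+1))/(\lambda'-\lambda)\ge0$ for all $s$.

Take $N$ large enough for Lemma~\ref{lem_clean} and for Lemma~\ref{lem_coupling} with $\epsilon=1/4$. For an integer $t\le T-3$, couple the processes that define $\varphi(t+1)$ and $\varphi(t+2)$ so that the larger one has additional arrows at rates $hp_1(\cdot)$ during $(t+1,t+2]$. At time $t$ they coincide and have the law of the process with rate $\lambda$. If $t$ is $K$-regular then, with conditional probability at least $ch$, at time $t+3$ the smaller process is $N$-clean at $L_t$ and the larger one is $N$-clean at $L_t+1$. On this event their conditional expectations of $F_T$ differ by at least $1/2$, by translation invariance and Lemma~\ref{lem_coupling}(b) for the rate $\lambda'$. Off this event the processes are still ordered. Hence
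\[
|\varphi(t+1)-\varphi(t+2)|\ge\tfrac12ch\,\P_\lambda(t\text{ is $K$-regular}).
\]
Summing over $t$ completes the proof.
\end{proof}

\begin{proposition}\label{prop_win}
Type~1 wins if and only if $b>0$. Type~2 wins if and only if $a<0$.
\end{proposition}

\begin{proof}
We prove the first statement. If $b>0$, then $\ell_t\ge L_t\to\infty$ almost surely, by Proposition~\ref{prop_speeds}, \eqref{eq_drop} and the Borel--Cantelli lemma.

Conversely, suppose that $\pi:=\P(\ell_t\to\infty)>0$ and $b\le0$. Lemma~\ref{lem_lag} then forces $b=0$. Call an integer time $t$ \emph{marked} if $\ell_t\le L_t+K$ and the triple is $n$-dense at $L_t$ for all $n\ge K$. By Lemmas~\ref{lem_env} and~\ref{lem_lag}, we can fix $K$ so that unmarked times have frequency at most $1/4$. Choose an integer $S$ with $\P(\ell_s>K\text{ for all }s\ge S-3)\ge3\pi/4$.

At a marked time $t$, put a $2$ on every site of $[L_t,\infty)$. The resulting configuration lies below $\xi_t$ and is $K$-regular at $L_t$. Apply Lemma~\ref{lem_clean}(a) to it, and then Lemma~\ref{lem_coupling}(a) with $\epsilon=\pi/2$ to compare with the Heaviside configuration at $L_t$. We find that, at every marked time,
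\[
\P(\ell_{t+s}>L_t+K\text{ for all }s\ge S\mid\F_t)\ge c.
\]
On this event, no time from $t+S$ on is marked with the same value of $L$. So the number $Z_x$ of marked times with $L_t=x$ satisfies $\P(Z_x>jS)\le(1-c)^j$, and $\E Z_x\le S/c$. For any $\epsilon>0$, this gives
\[
\sum_{t<T}\P(t\text{ is marked},\ |L_t|\le\epsilon T)\le(2\epsilon T+1)S/c.
\]
Since $L_t/t\to0$ in $L^1$, the left-hand side is at least $T/2$ for large $T$. This is a contradiction for small $\epsilon$.
\end{proof}

\begin{lemma}\label{lem_large}
Type~1 wins if $\lambda_1$ is large enough.
\end{lemma}

\begin{proof}
Consider the marks acting on $[-3M,3M]$ during $[0,S]$, and call all of them \emph{slow} except the arrows of type~1. Say that this block is \emph{open} if two conditions hold. First, there are death marks of type~2 at $M+1,\dots,3M$ at increasing times, and likewise at $-M-1,\dots,-3M$. Second, every slow mark is followed by a sweep of type~1 of $[-3M,3M]$ before the next slow mark and before time $S$. Taking $S$ large and then $\lambda_1$ large makes the block open with probability as close to $1$ as we wish.

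Suppose that the block is open and that $[-M,M]$ is initially full of $1$'s. Each death in this interval is repaired before a $2$ can use it, and each of the listed death marks lets the interval grow by one site. So no $2$ enters or jumps over $[-M,M]$, and $[-3M,3M]$ is full of $1$'s at time $S$.

The translates of the block by $(2Mz-M,Sn)$, with $z+n$ even, form a finitely dependent oriented site percolation. If its density is high enough, then with positive probability the open cluster of the origin is infinite and its right edge $z_n$ tends to infinity \cite{Durrett84,LSS}. On this event $\ell_t\ge2Mz_n$ for $t\in[Sn,S(n+1)]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_phase}(a) and (b)}\label{ss_phase}

\paragraph{} By monotonicity, the set of $\lambda_1$ for which type~1 wins is increasing, and the set for which type~2 wins is decreasing. By Propositions~\ref{prop_speeds} and~\ref{prop_win}, these sets are open and disjoint. The first is non-empty by Lemma~\ref{lem_large}. This proves (a).

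Now let $\lambda_1=\lambda\in[\lambda_-,\lambda_+]$, so that $b\le0\le a$, and suppose that $\fr(r_t-\ell_t\le n)>0$ for some $n$. Write
\[
R_t-L_t=(R_t-r_t)+(r_t-\ell_t)+(\ell_t-L_t).
\]
Lemma~\ref{lem_lag}, its mirror image and Lemma~\ref{lem_env} give $K$ such that the $K$-regular times have positive frequency. In particular $\P(R_t-L_t\le K)$ does not tend to zero. As $(R_t-L_t)/t\to a-b$ in $L^1$, we conclude that
\begin{equation}\label{eq_neutral}
a=b=0.
\end{equation}
By Lemma~\ref{lem_lag} and its mirror image, $\E_\lambda\ell_T$ and $\E_\lambda r_T$ are $o(T)$.

For $\lambda'>\lambda$ close to $\lambda$, Proposition~\ref{prop_response} now gives $\limsup\E_{\lambda'}\ell_T/T>0$. By Lemma~\ref{lem_lag}, this is possible only if $b>0$ at $\lambda'$. In the same way, using $F=r$, we get $a<0$ at every $\lambda'<\lambda$ close to $\lambda$. Hence $\lambda_-=\lambda_+=\lambda$, which proves (b).\qed

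\section{The interface when one type wins}\label{sec_win}

\paragraph{} When $b>0$, every individual of type~1 has a fixed chance of founding a growing colony free of $2$'s. This is shown in Section~\ref{ss_pure}. The rightmost $1$ therefore leaves behind it a line of colonies, which merge and keep the interface short. We make this precise in Section~\ref{ss_contract}, and we prove the remaining results in Section~\ref{ss_final}.

\subsection{Pure intervals}\label{ss_pure}

\paragraph{} Assume that $b>0$. An interval is \emph{pure} at time $t$ if $\xi_t=\eta^1_t$ on it. Let $\kappa=1/(6V)$ and $\gamma=\kappa b/3$. Since $b\le V$, we have $\gamma<1$.

\begin{lemma}[Growth]\label{lem_growth}
Suppose that $[-m,m]$ is pure at time $0$ and that $\eta^1_0$ is $m^{1/10}$-dense in $[-m^3,m^3]$. For each $t\in[\kappa m,3\kappa m]$, w.o.p.\ in $m$, the interval $[-(1+\gamma)m,(1+\gamma)m]$ is pure at time $t$.
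\end{lemma}

\begin{proof}
Let $\xi'_0$ equal $\eta^1_0$ on $(-\infty,m]$ and $2$ elsewhere. Apply Lemma~\ref{lem_restart}, with exponent $1/5$, to the triple formed by $\xi'_0$, $\eta^1_0$ and the constant configuration $2$. With Proposition~\ref{prop_speeds}, it shows that w.o.p.\ $\xi'_t=\eta^1_t$ on $(-\infty,m+bt/2]$. We have $\xi'_0\preceq\xi_0$ on $[-m,\infty)$ and $Vt\le m/2$, so finite speed gives $\xi'_t\preceq\xi_t$ on $[0,2m]$. Thus $[0,(1+\gamma)m]$ is pure. The kernels are symmetric, so the same argument applies to the left half.
\end{proof}

\begin{lemma}[Seeds]\label{lem_seed}
There are $c_0,\gamma'>0$ with the following property. If $\xi_0(0)=1$ and $\eta^1_0\succeq\xi_0$, there is an event $A$ with $\P(A)\ge c_0$ on which type~1 survives almost surely and such that, uniformly in $(\xi_0,\eta^1_0)$,
\[
\P\big(A\cap\{[-\gamma't,\gamma't]\text{ is not pure at time }t\}\big)\xrightarrow[t\to\infty]{}0.
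\]
\end{lemma}

\begin{proof}
Let $m_j=(1+\gamma)^jm_0$ and $s_j=1+\kappa(m_0+\dots+m_{j-1})$. With probability at least $c(m_0)>0$, we have $\xi_1\equiv1$ on $[-m_0,m_0]$. From time $1$ on, replace $\eta^1$ by the full process started at time $1$. This only makes purity harder to achieve. Let $A$ be the event that $[-m_j,m_j]$ is pure at time $s_j$ for all $j\ge0$. By Lemmas~\ref{lem_heal}(a) and~\ref{lem_growth}, $\P(A)\ge c(m_0)/2$ if $m_0$ is large. On $A$, these intervals almost surely contain $1$'s for all large $j$.

For every large $t$ there is $j$ with $t-s_j\in[\kappa m_j,3\kappa m_j]$. Then $m_j\ge\gamma't$ for a suitable constant $\gamma'$, and one more application of Lemma~\ref{lem_growth} completes the proof.
\end{proof}

\subsection{Contraction of the interface}\label{ss_contract}

\paragraph{} A triple is \emph{$n$-good} if $R-L\le n$ and it is $n$-dense at $L$. By \eqref{eq_order}, the points $r$, $\ell$ and $R$ are then within distance $2n$ of $L$.

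\begin{proposition}\label{prop_contract}
Assume either that $b>0$, or that the kernels are nearest-neighbour, $a=b=0$ and $r_0<\ell_0$. Suppose that
\begin{enumerate}[label=\textup{(\Roman*)}]
\item the initial triple is $n^2$-good and $t=n^3$, or
\item the initial triple is the Heaviside triple and $t\le n^3$.
\end{enumerate}
Then the triple at time $t$ is $n$-good w.o.p.\ in $n$.
\end{proposition}

\begin{proof}
Translate so that $L_0=1$. Let $m=n^{1/3}$ and $\tau=\kappa m$. Put $t_1=n^{5/2}$ in case (I) and $t_1=0$ in case (II). The \emph{grid times} are those of $t,t-\tau,t-2\tau,\dots$ that are at least $t_1$. Let $u_1<t_1+\tau$ be the earliest one. All assertions below hold w.o.p., simultaneously for all grid times and all sites $|x|\le n^5$.

By Lemma~\ref{lem_heal}, both $\eta^i$ are $m^{1/10}$-dense in $[-n^{15},n^{15}]$ at every grid time. By \eqref{eq_order} and \eqref{eq_drop}, the points $L,R,\ell,r$ lie in $[-n^4,n^4]$ at these times, and $R_{u_1}-L_{u_1}\le C(t_1+\tau)$. In one step of the grid, $L$ decreases by at most $V\tau$, and $r$ and $R$ increase by at most $V\tau$. The density hypotheses of Lemmas~\ref{lem_restart}, \ref{lem_free} and~\ref{lem_growth} are satisfied at every step. It remains to prove that $R_t-L_t\le Cm^2$.

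\smallskip
\emph{The nearest-neighbour case with $a=b=0$.} Here $r<\ell$ at all times. If $R_u-L_u\ge2\tau^2$, then $\ell_u-L_u\ge\tau^2$ or $R_u-r_u\ge\tau^2$. In the first situation $L$ increases by at least $\beta\tau/2$ in the next step, by Lemma~\ref{lem_free}. Meanwhile $R$ increases by at most $\beta\tau/4$, by the mirror image of Lemma~\ref{lem_restart} and Proposition~\ref{prop_speeds}. The second situation is the mirror image. So $R-L$ decreases by at least $\beta\tau/4$ per step as long as it is at least $2\tau^2$. In case (I) there is ample time for it to fall below this level, and in case (II) it starts below it. Hence $R_t-L_t\le3\tau^2$.

\smallskip
\emph{The case $b>0$.} By Lemma~\ref{lem_growth}, a pure interval of radius at least $m$ in the region considered gains at least $\gamma m/2$ sites at each end in each step. Since $V\tau<m$, the same is true of the pure half-line $(-\infty,L_u)$:
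\begin{equation}\label{eq_advance}
L_{u+\tau}\ge L_u+\gamma m/2.
\end{equation}

Fix an integer $J$ with $\gamma'J\kappa\ge1$. Let $s=\lceil m\rceil J\tau\le Cm^2$ and $u_0=u_1+s$. Consider a grid time $u\ge u_0$ and a site $x$. At each of the times $u-s+jJ\tau$, with $0\le j<\lceil m\rceil$, pick the leftmost $1$ within distance $Vs$ of $x$, if there is one. By Lemma~\ref{lem_seed}, with conditional probability at least $c_0/2$, its site is the centre of a pure interval of radius $m$ after a further time $J\tau$. The probability that all these attempts can be made and all of them fail is at most $(1-c_0/2)^m$. If $\xi_u(x)=1$, then by finite speed all the attempts can be made, so one of them succeeds. We apply this to $x=r_u$ and let the pure interval grow. For a constant $C_1$, we obtain that
\begin{equation}\label{eq_trail}
[r_u-V\tau,r_u]\text{ is pure at time $t$, for every grid time }u\in[u_0,t-C_1s].
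\end{equation}

Let $C_2$ be a large constant. If $t<C_2(t_1+s)$, we are in case (II), and finite speed gives $R_t-L_t\le Cs$. Otherwise, since $R_{u_0}-L_{u_0}\le C(t_1+s)$, \eqref{eq_advance} gives $L_t>R_{u_0}\ge r_{u_0}$. Let $r^*$ be the maximum of $r_u$ over the grid times in \eqref{eq_trail}. As $r$ increases by at most $V\tau$ per step, the intervals in \eqref{eq_trail} cover $[r_{u_0},r^*]$. Hence $L_t>r^*$, and so $r_u\le L_t+Cs$ at all grid times $u\ge u_0$.

Finally we bound $R$. If $r_u\le R_u-\tau^2$, then $R_{u+\tau}\le R_u$ by the mirror image of Lemma~\ref{lem_free}. Otherwise $R_{u+\tau}\le r_u+\tau^2+V\tau$. Therefore
\[
R_t\le\max\Big\{R_{u_0},\ \max_{u\ge u_0}r_u+\tau^2+V\tau\Big\}\le L_t+Cm^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems~\ref{thm_main}, \ref{thm_phase}(c), \ref{thm_excl} and Corollary~\ref{cor_models}}\label{ss_final}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
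By reflection, we may assume that type~2 does not win. This is harmless for (b): given (a), convergence as seen from $\ell_t$ and from $r_t$ are equivalent. If type~1 wins, then $b>0$. If neither type wins, the kernels are nearest-neighbour, so $r_t<\ell_t$ and \eqref{eq_neutral} holds. In both cases Proposition~\ref{prop_contract} applies.

\smallskip
\emph{Tightness.} Let $q_n(t)$ be the probability that the triple at time $t$ is not $n$-good. For $t\le n^3$ it is at most $C\exp(-n^c)$, by case (II). For $t>n^3$, case (I) and the Markov property give
\[
q_n(t)\le q_{n^2}(t-n^3)+C\exp(-n^c).
\]
The recursion stops after finitely many steps, and yields
\begin{equation}\label{eq_good}
\sup_{t\ge0}q_n(t)\le C\exp(-n^c).
\end{equation}
This proves (a), and shows that $a=b$. Call this common value $v$; its sign is given by Proposition~\ref{prop_win}. Summing \eqref{eq_good} over $n\ge K$, we also get
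\begin{equation}\label{eq_regular}
\inf_{t\ge0}\P(t\text{ is $K$-regular})\xrightarrow[K\to\infty]{}1.
\end{equation}

\emph{Equilibrium.} Fix $\epsilon>0$. Choose $K$ so that the infimum in \eqref{eq_regular} exceeds $1-\epsilon$, and take any $N$ large enough for Lemmas~\ref{lem_clean} and~\ref{lem_coupling}. Run two independent copies of the process, one of them with a head start of arbitrary length $s$. With probability at least $1-4\epsilon$, at least half of the times $0,3,\dots,3(J-1)$ are $K$-regular for both. Three time units after each such time, both configurations are $N$-clean at some sites with conditional probability at least $c^2$. So for large $J$, not depending on $s$, they are simultaneously clean at one of the times $3,6,\dots,3J$ with probability at least $1-5\epsilon$.

From the first such time on, let them use the same marks up to the appropriate translation. By Lemma~\ref{lem_coupling}(a), for $t\ge3J$ the laws of $(\xi_t(\ell_t+x))_{|x|\le N/2}$ and $(\xi_{t+s}(\ell_{t+s}+x))_{|x|\le N/2}$ are within total variation distance $6\epsilon$. This proves (b).

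\smallskip
\emph{Law of large numbers.} By finite speed, w.o.p.\ in $S$, for all $u\in[s,s+S]$,
\begin{equation}\label{eq_between}
\ell_s-VS\le\ell_u\le\ell_{s+S}+VS,\qquad r_{s+S}-VS\le r_u\le r_s+VS.
\end{equation}
Proposition~\ref{prop_speeds}, \eqref{eq_good} and the Borel--Cantelli lemma give $\ell_t/t\to v$ and $r_t/t\to v$ almost surely along the integers. Then \eqref{eq_between} with $S=\lceil\sqrt s\rceil$ extends this to real times.

\smallskip
\emph{Invariance principle.} We check the hypotheses of Lemma~\ref{lem_additive}. Let $s\le t^3$ and $m=t^{1/300}$. By Lemma~\ref{lem_heal}(a), \eqref{eq_tails} and \eqref{eq_good}, the triple at time $s$ satisfies both hypotheses of Lemma~\ref{lem_restart} w.o.p.\ in $t$. At time $s$, start Heaviside triples at $L_s\pm m^3$, and let $L_s+Y^\pm$ be their values of $L$ at time $s+t$. Then $Y^-\le Y^+$, and given $\F_s$ the variable $Y^\pm$ has the law of $L_t\pm m^3$. Let $Y$ be the point of $[Y^-,Y^+]$ closest to $L_{s+t}-L_s$. Condition (ii) holds by construction. By Lemma~\ref{lem_restart}, $Y=L_{s+t}-L_s$ w.o.p., and (i) follows from \eqref{eq_tails}.

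Lemma~\ref{lem_additive} gives the invariance principle for $L$ sampled at the multiples of $S\asymp n^{0.4}$. By \eqref{eq_drop} and its mirror image, \eqref{eq_good} and \eqref{eq_between}, w.o.p.\ $|i_u-L_{S\lfloor u/S\rfloor}|\le CS$ for all $u\le n^2$. So the same limit holds for $i$.

\smallskip
\emph{Positivity of $\sigma$.} Fix $K$ such that the infimum in \eqref{eq_regular} is positive, and then $N$ as in Lemmas~\ref{lem_clean} and~\ref{lem_coupling} with $\epsilon=1/4$. Consider the martingale $Z_t:=\E[\ell_T\mid\F_t]$. If $t\le T-3$ is $K$-regular, then for each $x\in\{0,1\}$ the configuration $\xi_{t+3}$ is $N$-clean at $L_t+x$ with conditional probability at least $c$. On that event $Z_{t+3}$ is within $1/4$ of $L_t+x+\E\ell_{T-t-3}$. Hence $\Var(Z_{t+3}\mid\F_t)\ge c/16$. Summing over the multiples $t$ of $3$ gives $\Var(\ell_T)\ge c'T$ for large $T$. Since $\|\ell_T-L_T\|_2\le C$ by \eqref{eq_good}, we conclude that $\sigma>0$.
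\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_phase}(c)]
Outside $[\lambda_-,\lambda_+]$ we have $v=a=b$, so $v$ is continuous by Proposition~\ref{prop_speeds}. Also $v=\lim\E\ell_T/T$, so $v$ is non-decreasing. It is strictly increasing by \eqref{eq_regular} and Proposition~\ref{prop_response}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_excl}]
Survival with positive probability is part of Lemma~\ref{lem_seed}. For an integer $k$, let $A_k$ be the event that type~1 is present at time $k$ and that the event of Lemma~\ref{lem_seed} occurs for a $1$ nearest to the origin at that time. Then $\P(\bigcup_jA_j\mid\F_k)\ge c_0$ whenever type~1 is present at time $k$. By L\'evy's zero--one law, some $A_k$ occurs almost surely on the event of survival. For each $k$, Lemma~\ref{lem_seed} gives $\P(A_k\cap\{\xi_t(x)=2\})\to0$. This proves the stated limit.

Now start from a stationary distribution $\mu$. The indicator that type~1 is present is non-increasing in time and has constant expectation, so it is almost surely constant. Hence
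\[
\mu(\text{type 1 is present},\ \xi(x)=2)=\P_\mu(\text{type 1 survives},\ \xi_t(x)=2)\xrightarrow[t\to\infty]{}0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_models}]
For nearest-neighbour kernels, $r_t<\ell_t$ at all times. So Theorem~\ref{thm_phase}(b) gives $\lambda_-=\lambda_+$, and Theorem~\ref{thm_main} gives tightness. This proves (b).

For (a), first take $\lambda_1=\lambda_2$. By symmetry neither type wins, so $\lambda_2\in[\lambda_-,\lambda_+]$. Valesin \cite{Valesin} proved that the interface is tight when the two types share a symmetric kernel of finite range larger than one, a death rate and a supercritical birth rate. Range one is covered by (b). Theorem~\ref{thm_phase}(b) then gives $\lambda_-=\lambda_+=\lambda_2$, and Theorem~\ref{thm_main} applies to every $\lambda_1\ne\lambda_2$. As shown in Section~\ref{ss_phase}, at $\lambda_1=\lambda_2$ the hypothesis of Proposition~\ref{prop_response} holds and $\E\ell_T=o(T)$. That proposition gives the lower bound on $|v|$.
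\end{proof}

\section{Proof of Lemma~\ref{lem_additive}}\label{sec_proofadditive}

\paragraph{} Given $s$ and $t$, let $U$ be the conditional quantile level of $Y$ given $\F_s$, with atoms split by an independent uniform variable. Then $U$ is uniform and independent of $\F_s$. Let $X$ be the $U$-quantile of the law of $L_t$. By (ii), $|X-Y|\le Ct^\theta$. So $X$ has the law of $L_t$, is independent of $\F_s$, and satisfies
\begin{equation}\label{eq_decouple}
\|L_{s+t}-L_s-X\|_4\le Ct^\theta.
\end{equation}
Adding the auxiliary uniform variables to the filtration, we see that the variables $X$ obtained for consecutive time intervals are independent.

Write $\bar L_t=L_t-\E L_t$. Taking $s=t$ in \eqref{eq_decouple} gives
\begin{gather*}
|\E L_{2t}-2\E L_t|\le Ct^\theta,\qquad\big|\|\bar L_{2t}\|_2-\sqrt2\,\|\bar L_t\|_2\big|\le Ct^\theta,\\
\|\bar L_{2t}\|_4\le\big(2\|\bar L_t\|_4^4+6\|\bar L_t\|_2^4\big)^{1/4}+Ct^\theta.
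\end{gather*}
Let $t$ run through the powers of two. The first two bounds show that $\E L_t/t$ and $\|\bar L_t\|_2/\sqrt t$ have geometrically decaying increments. The third then shows that $x_t:=\|\bar L_t\|_4/\sqrt t$ satisfies $x_{2t}\le2^{-1/4}x_t+C$. So there are $v$ and $\sigma$ such that, for powers of two,
\begin{equation}\label{eq_moments}
\E L_t=vt+O(t^\theta),\qquad\|\bar L_t\|_2=\sigma\sqrt t+O(t^\theta),\qquad\|\bar L_t\|_4\le C\sqrt t.
\end{equation}

Fix $u_*>0$ and consider times up to $u_*n$. For large $n$ they are below $S^3$, so \eqref{eq_decouple} applies to all increments of duration at least $S$. Let $T$ be the power of two in $[n^{0.55},2n^{0.55})$, and let $X_1,X_2,\dots$ be the independent copies of $L_T$ attached to the intervals $[(j-1)T,jT]$. By \eqref{eq_decouple} and \eqref{eq_moments},
\[
\E\max_{k\le u_*n/T}\Big|L_{kT}-L_0-vkT-\sum_{j=1}^k(X_j-\E X_j)\Big|\le C\,\frac nT\,T^\theta=o(\sqrt n).
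\]
The variables $(X_j-\E X_j)/\sqrt n$ have variance $(\sigma^2+o(1))T/n$. The sum of their fourth moments over $j\le u_*n/T$ is $O(T/n)$, which tends to zero. The invariance principle for triangular arrays therefore proves the claim for $L$ sampled at the multiples of $T$.

It remains to control the other multiples of $S$. Let $u<T$ be a multiple of $S$, and write it as a sum of distinct powers of two, each at least $S$. Applying \eqref{eq_decouple} and \eqref{eq_moments} to each of the corresponding increments gives $\|L_{kT+u}-L_{kT}-vu\|_4\le C\sqrt T$. There are at most $Cn/S$ pairs $(k,u)$. By Markov's inequality, the probability that one of these deviations exceeds $\epsilon\sqrt n$ in absolute value is at most
\[
C\,\frac nS\cdot\frac{T^2}{\epsilon^4n^2}\le C\epsilon^{-4}n^{-0.3}.
\]
This completes the proof.\qed

\end{document}
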